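# Sharp rates for the Abreu approximation of variational problems with a convexity constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that minimizers of convexity-constrained problems with smooth Lagrangians of quadratic growth can be approximated by solutions of singular Abreu equations. We solve the same equations in all dimensions with no growth assumption, for a class containing the Rochet–Choné Lagrangians with arbitrary $C^1$ convex cost. We prove an error estimate whose terms are all optimal for nondegenerate boundary data. We also give uniquely solvable schemes with energy error $O(\varepsilon)$ for every locally bounded convex Lagrangian, and for the monopolist's problem with its original participation constraint.

## 1. Introduction

Let $n\ge2$, and let $\Omega_0\Subset\Omega\subset\mathbb R^n$ be bounded smooth convex domains. Assume that $\Omega=\{\rho<0\}$ has a smooth uniformly convex defining function $\rho$. Let $\varphi\in C^5(\overline\Omega)$ be convex and $\psi\in C^3(\overline\Omega)$ positive. For $F(x,z,p)$ jointly convex in $(z,p)$, set
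$$J(v)=\int_{\Omega_0}F(x,v,Dv)\,dx,\qquad \mathcal S=\{v\text{ convex on }\Omega:\ v=\varphi\text{ on }\Omega\setminus\Omega_0\}.$$
Let $m=\min_{\mathcal S}J$, and let $\mathcal M$ be the set of minimizers. The Abreu approximation is
$$\begin{cases}\varepsilon\,U^{ij}w_{ij}=A[u]+\delta^{-1}(u-\mu)\chi_{\Omega\setminus\Omega_0},\quad w=(\det D^2u)^{-1}&\text{in }\Omega,\\ u=\varphi,\quad w=\psi&\text{on }\partial\Omega.\end{cases}\tag{1}$$
Here $U$ is the cofactor matrix of $D^2u$, and
$$A[u]=\big(F_z(x,u,Du)-\operatorname{div}F_p(x,u,Du)\big)\chi_{\Omega_0},\qquad \mu=\varphi+\sigma(e^\rho-1).$$
The main example is the Rochet–Choné Lagrangian [RC] with density $\eta\ge0$ and convex cost $\Gamma$, typically $\Gamma(p)=|p|^q/q$:
$$F=\eta(x)\,(\Gamma(p)-x\cdot p+z).\tag{2}$$

### Previous results

Carlier and Radice [CR] introduced the approximation for $F$ independent of $p$. Le [L1, L2] treated quadratic growth for $n=2$, and introduced $\sigma$ to handle $\varphi$ that is not uniformly convex. Le and Zhou [LZ] treated $q$-power costs for $n=2$, with a regularized cost and with $\eta$ constant if $q>2$. The best results in all dimensions are the following.

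* **Le [L3, Theorem 1.1].** Let $F=F^0(x,z)+F^1(x,p)$ be smooth, with $0\le F^1_{pp}\le CI$ and $|F^1_{p_ix_i}|\le C(1+|p|)$. Take $\delta=\varepsilon$ and $\sigma=\varepsilon^{1/(3n^2)}$. For small $\varepsilon$, (1) has $W^{4,s}$ solutions, and a subsequence converges locally uniformly to a minimizer.
* **Kim [K].** The same holds for smooth $F$ of general growth, after the quadratic penalty is replaced by one built from the growth of $F$.

Neither result gives a rate or uniqueness, and neither covers $1<q<2$. Related solvability and Hölder estimates at fixed $\varepsilon$ appear in [KLWZ, GL, CGLWZ]. I know of no earlier convergence rate for these schemes.

### New results

Our hypothesis imposes no growth condition.

**(H)** $F,F_z,F_p$ are continuous on $\overline{\Omega_0}\times\mathbb R\times\mathbb R^n$, and $F$ is convex in $(z,p)$. For each $R$, on the set $|z|,|p|<R$:

* $F_p$ is Lipschitz in $(x,z)$, uniformly in $p$;
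* $\Gamma_R(p)-F(x,z,p)$ is convex in $p$, for some convex $\Gamma_R\in C^1(\mathbb R^n)$.

This holds for every $C^2$ convex Lagrangian, with $\Gamma_R=C_R|p|^2$. It also holds for (2) with $\eta$ Lipschitz and $\Gamma\in C^1$, with $\Gamma_R=(\max\eta)\Gamma$. Under (H) we define $A[u]$ by integrating by parts:
$$\langle A[u],\zeta\rangle=\int_{\Omega_0}(F_z\zeta+F_p\cdot D\zeta)-\int_{\partial\Omega_0}\zeta\,F_p\cdot\nu .$$
Throughout, $\nu$ denotes the outer unit normal. A *solution* is a function $u\in C^{2,\alpha}(\overline\Omega)$, for some $\alpha>0$, with $D^2u>0$ on $\overline\Omega$ and $w\in H^1(\Omega)$, satisfying (1) with $U^{ij}w_{ij}$ read as $\operatorname{div}(UDw)$.

Put
$$a=\begin{cases}\min\{\frac14,\frac2{n+3}\}&\text{if }D^2\varphi>0\text{ on }\partial\Omega_0,\\ \frac1{n+3}&\text{otherwise,}\end{cases}\qquad E=\varepsilon+\sigma+\delta^a .$$

**Theorem 1.** *Assume (H). There are $\delta_0,K_0>0$ such that the following hold for all $\varepsilon\in(0,1]$, $\delta\in(0,\delta_0]$, $\sigma\in[0,1]$, with constants independent of these parameters.*

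*(a) Problem (1) has a solution with $\|u\|_\infty\le K_0$. If the $\Gamma_R$ lie in $W^{2,s}_{\rm loc}$, where $n<s<\infty$, then every solution lies in $W^{4,s}(\Omega)$.*

*(b) Every solution with $\|u\|_\infty\le K$ satisfies*
$$|J(u)-m|+\frac1\delta\int_{\Omega\setminus\Omega_0}(u-\mu)^2\le C_KE .$$
*Its distance to $\mathcal M$ in $C(\overline\Omega)$ tends to zero as $E\to0$.*

*(c) Suppose that for some $\bar q\ge2$, on each bounded set there is $c>0$ with*
$$F(x,z',p')\ge F+F_z(z'-z)+F_p\cdot(p'-p)+c|p'-p|^{\bar q},$$
*where $F,F_z,F_p$ are evaluated at $(x,z,p)$. Then the solutions in (b) and the minimizer $v$ satisfy*
$$\|Du-Dv\|_{L^{\bar q}(\Omega_0)}\le C_KE^{1/\bar q},\qquad \|u-v\|_{L^\infty(\Omega_0)}\le C_{K,s}E^{1/s}\quad(s\ge\bar q,\ s>n).$$

*(d) Suppose that $A[v]\le C(1+\|v\|_{C^1(\overline{\Omega_0})})\chi_{\Omega_0}$ for all convex $v\in C^2(\overline\Omega)$ with $v\le\max\varphi$. Then every solution has $\|u\|_\infty\le K_0$.*

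Le's assumptions imply the hypothesis of (d), so Theorem 1 contains [L3, Theorem 1.1]. It also shows that $\sigma=0$ is always allowed.

For $q$-power costs, (a) gives $W^{4,s}$ solutions of the unregularized equation: for all $s<\infty$ if $q\ge2$, and for $n<s<n/(2-q)$ if $1<q<2$. Part (c) applies with $\bar q=\max\{2,q\}$ if $\min\eta>0$. Part (d) applies if $q\le2$ or $\eta$ is constant.

**Theorem 2 (sharpness).** *In every dimension, each of (i)–(iii) holds for all solutions in some example satisfying Le's assumptions, with $D^2\varphi>0$ on $\partial\Omega_0$.*

*(i) $\|Du-Dv\|_{L^2(\Omega_0)}^2=2(J(u)-m)\ge c\varepsilon$ whenever $\sigma=0$ and $\delta^a\le\varepsilon$.*

*(ii) $m-J(u)\ge c\sigma-C\varepsilon$.*

*(iii) $m-J(u)\ge c\delta^a-C\varepsilon$ whenever $\sigma=0$.*

*The bound on $\|u\|_\infty$ in Theorem 1(b) cannot be omitted:*

*(iv) For any sequence of parameters, there is an example with smooth convex $F$ and corresponding solutions with $\|u_k\|_\infty\to\infty$.*

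Thus the worst-case energy error for Le's parameters is of order exactly $\varepsilon^{1/(3n^2)}$. For $\delta=\varepsilon$, $\sigma=0$ and $D^2\varphi>0$ on $\partial\Omega_0$, it is exactly $\varepsilon^{1/4}$ if $n\le5$ and $\varepsilon^{2/(n+3)}$ if $n\ge5$. For $\delta=\varepsilon^{n+3}$ and $\sigma=0$, it is exactly $\varepsilon$. I do not claim that the exponent $1/(n+3)$, or the $L^\infty$ exponent in (c), is optimal.

Next let $F$ be merely measurable in $x$, convex in $(z,p)$, and bounded on bounded sets. Choose smooth $F^\varepsilon$, convex in $(z,p)$, vanishing for $x$ near $\partial\Omega_0$, and bounded on bounded sets uniformly in $\varepsilon$, such that
$$\int_{\Omega_0}\sup_{|z|,|p|\le R}|F^\varepsilon-F|\,dx\le C_R\,\varepsilon\quad\text{for every }R.\tag{3}$$
To obtain them, mollify and cut off finely enough that the integral for $R=1/\varepsilon$ is at most $\varepsilon$. This is possible because $F$ is locally Lipschitz in $(z,p)$, uniformly in $x$.

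**Theorem 3 (arbitrary convex Lagrangians).** *For every $\varepsilon\in(0,1]$, problem (1) with Lagrangian $F^\varepsilon$, $\sigma=0$ and $\delta=\varepsilon^{2n+7}$ has exactly one solution $u_\varepsilon$. It lies in $W^{4,s}(\Omega)$ for all $s<\infty$ and satisfies $|J(u_\varepsilon)-m|\le C\varepsilon$. Its distance to $\mathcal M$ in $C(\overline\Omega)$ tends to zero.*

Finally, the actual monopolist's problem has no Dirichlet condition. One minimizes
$$I(v)=\int_X(\Gamma(Dv)-x\cdot Dv+v)\,\eta\,dx\quad\text{over convex }v\ge0\text{ on }X.$$
Let $X\Subset B_r$ be open and convex, let $0\le\eta\in L^1(X)$, and let $\Gamma\in C^1$ be convex and superlinear. Choose Lipschitz $\eta_\varepsilon\ge0$, compactly supported in $B_r$, with $\|\eta_\varepsilon-\eta\chi_X\|_{L^1}\le\varepsilon$.

**Theorem 4 (participation constraint).** *Fix $K$ large, depending only on $r$ and $\Gamma$. For every $\varepsilon\in(0,1]$, the problem*
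$$\varepsilon U^{ij}w_{ij}=\eta_\varepsilon-\operatorname{div}\big(\eta_\varepsilon(D\Gamma(Du)-x)\big)+\varepsilon^{-n-1}\min\{u,0\}\quad\text{in }B_{2r},$$
*with $u=K$ and $w=1$ on $\partial B_{2r}$, has exactly one solution $u_\varepsilon$. With $t_\varepsilon=\max u_\varepsilon^-$,*
$$t_\varepsilon\le C\varepsilon,\qquad 0\le I(u_\varepsilon+t_\varepsilon)-\min I\le C\varepsilon .$$
*Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges uniformly on $X$ to a minimizer. If $\Gamma=|p|^2/2$, then $\int_X|Du_\varepsilon-Dv|^2\eta\le C\varepsilon$ for every minimizer $v$.*

## 2. Tools

Besides standard linear elliptic theory, we use three published results.

**(T1)** [TW] If $0<h\in C^\alpha(\overline\Omega)$, the problem $\det D^2u=h$, $u|_{\partial\Omega}=\varphi$ has a unique convex solution. Its $C^{2,\alpha}(\overline\Omega)$ norm is bounded in terms of $\Omega,\varphi,\alpha,\min h$ and $\|h\|_{C^\alpha}$.

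**(T2)** Let $u\in C^2(\overline\Omega)$ be convex, with $u|_{\partial\Omega}=\varphi$ and $0<\lambda\le\det D^2u\le\Lambda$. Put $\mathcal D(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)$. There are $c>0$ and $\theta\ge1$, depending only on $\Omega,\varphi,\lambda,\Lambda$, such that
$$\mathcal D(x,y)\ge c|x-y|^2\quad(x,y\in\partial\Omega),\qquad \mathcal D(y,x)\le\theta\,\mathcal D(x,y)\quad(x,y\in\overline\Omega).$$
The first inequality is [S, Proposition 3.2]. The second follows from the global engulfing property [LN, Theorem 2.1]: for the sections $S(x,t)=\{\mathcal D(x,\cdot)<t\}$, if $y\in S(x,t)$ then $S(x,t)\subset S(y,\theta t)$.

**(T3)** [CG] Let $V\in C^2$ be convex with $\lambda\le\det D^2V\le\Lambda$, and let $S_h$ be a section of height $h$ compactly contained in its domain. Solutions of $\operatorname{tr}((D^2V)^{-1}D^2z)=0$ in $S_h$ satisfy $\operatorname{osc}_{S_{\tau h}}z\le\vartheta\operatorname{osc}_{S_h}z$. Here $\tau,\vartheta\in(0,1)$ depend only on $n,\lambda,\Lambda$.

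We often use that a convex function on $\Omega$ has Lipschitz constant at most $C\|u\|_\infty$ near $\overline{\Omega_0}$. We write $(u^{ij})=(D^2u)^{-1}$.

**Lemma 5.** *Assume (H). If $v\in C^2(\overline\Omega)$ is convex and $|v|,|Dv|<R$ on $\overline{\Omega_0}$, then, as distributions in $\Omega$,*
$$-C_R-\operatorname{div}D\Gamma_R(Dv)\le A[v]\le C_R\chi_{\Omega_0},\qquad \operatorname{div}D\Gamma_R(Dv)\ge0 .\tag{4}$$
*If $u\le v$ are any convex functions on $\Omega$ with $|u|,|v|\le K$, then*
$$J(v)-J(u)\le C_K\Big(\int_{\Omega_0}(v-u)+\int_{\partial\Omega_0}(v-u)\Big).\tag{5}$$

*Proof.* Mollify $F$ and $\Gamma_R$ in $p$. Then $F_p(x,v,Dv)$ is Lipschitz. By (H), its divergence differs from $\operatorname{tr}(F_{pp}D^2v)$ by at most $C_R$, and
$$0\le\operatorname{tr}(F_{pp}D^2v)\le\operatorname{div}D\Gamma_R(Dv)\quad\text{in }\Omega_0.$$
The last expression is nonnegative throughout $\Omega$. This gives (4), which passes to the limit because $F_z,F_p,D\Gamma_R$ converge locally uniformly.

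For smooth $v$, convexity of $F$ gives
$$J(v)-J(u)\le\langle A[v],v-u\rangle+\int_{\partial\Omega_0}(v-u)F_p\cdot\nu.$$
The upper bound in (4), which involves only $v|_{\overline{\Omega_0}}$, yields (5). For general $v$, mollify with an even kernel, which preserves $v\ge u$ near $\overline{\Omega_0}$, and pass to the limit. ∎

The next lemma is an analogue of the duality-gap bound for interior point methods. The boundary term is handled as in [L1, L2]. What matters here is that the competitor $v$ may be nonsmooth and degenerate.

**Lemma 6.** *Let $u$ solve $\varepsilon\operatorname{div}(UDw)=f$ with the boundary conditions of (1), where $f\in(W^{1,1}_0)^*$. If $v\in C^2(\overline\Omega)$ and $v=\varphi$ on $\partial\Omega$, then*
$$\langle f,u-v\rangle+\varepsilon\int_\Omega u^{ij}v_{ij}+\varepsilon\int_{\partial\Omega}\psi\,U^{\nu\nu}(u-v)_\nu=n|\Omega|\varepsilon.\tag{6}$$
*If $v$ is convex, $C^2$ up to the boundary near $\partial\Omega$, and equal to $\varphi$ on $\partial\Omega$, then*
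$$\langle f,u-v\rangle+c\varepsilon\int_{\partial\Omega}\big((u-v)_\nu^+\big)^n\le C\varepsilon.\tag{7}$$
*The constants depend only on $\Omega$, on positive lower and upper bounds for $\psi$, and on $\max_{\partial\Omega}|D^2v|$.*

*Proof.* The matrix $U$ is divergence free. For $\zeta=u-v$ we therefore have
$$-\int_\Omega U^{ij}w_i\zeta_j=\int_\Omega u^{ij}\zeta_{ij}-\int_{\partial\Omega}\psi U^{\nu\nu}\zeta_\nu,$$
which is (6).

Let $v$ be convex and put $s=(u-v)_\nu$. On a tangent space $T$ of $\partial\Omega$,
$$0<D^2u|_T=D^2v|_T+s\,\mathrm{II},\qquad U^{\nu\nu}=\det(D^2u|_T),$$
where $\mathrm{II}>0$ is the second fundamental form. Hence $s\ge-C$. Also $U^{\nu\nu}\le C$ where $s<0$, and $U^{\nu\nu}\ge cs^{n-1}$ where $s\ge0$. Thus
$$sU^{\nu\nu}\ge c(s^+)^n-C.\tag{8}$$

Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near a compact set outside which $v$ is $C^2$. Let $v_k=\chi v^{(k)}+(1-\chi)v$, where the $v^{(k)}$ are mollifications of $v$. Then $D^2v_k\ge-o(1)I$ and $v_k\to v$ in $W^{1,1}$. Apply (6) to $v_k$, use (8), and let $k\to\infty$. ∎

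## 3. Solvability

**Proposition 7.** *Assume (H). Let $\beta(x,z)$ be measurable in $x$, nondecreasing and uniformly Lipschitz in $z$, with $\beta(\cdot,0)$ bounded. Let $\kappa:[0,\infty)\to[0,1]$ be continuous. Suppose that either*

*(A) $\kappa$ has compact support, or*

*(B) $\kappa\equiv1$, and $F_p=0$ for $x\in\partial\Omega_0$.*

*Then for every $\varepsilon>0$ the equation*
$$\varepsilon\operatorname{div}(UDw)=f[u]:=\kappa(\|u\|_\infty)A[u]+\beta(x,u),$$
*with the boundary conditions of (1), has a solution. In case (B) it is unique. If the $\Gamma_R$ lie in $W^{2,s}_{\rm loc}$, $n<s<\infty$, every solution lies in $W^{4,s}(\Omega)$.*

*Proof.* Write $L\zeta=\partial_i(u^{ij}\zeta_j)$, so that $\operatorname{div}(UDw)=L\log w$.

Given $g\in C^{1/2}(\overline\Omega)$, solve $\det D^2u=e^{-g}$, $u|_{\partial\Omega}=\varphi$, by (T1). Let $\mathcal Tg$ solve the linear problem
$$\varepsilon L(\mathcal Tg)=f[u],\qquad \mathcal Tg|_{\partial\Omega}=\log\psi.$$
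By the trace inequality, $f[u]\in(W^{1,1}_0)^*$. The $W^{1,p}$ estimates for continuous coefficients show that $\mathcal T$ maps bounded sets to bounded sets of $W^{1,4n}$, which embeds compactly in $C^{1/2}$. If $g_k\to g$, then $u_k\to u$ in $C^2$ and $f[u_k]\to f[u]$. So $\mathcal T$ is continuous and compact.

By the Leray–Schauder theorem [GT, Theorem 11.3], it suffices to bound all $g$ with $g=t\mathcal Tg$, $0<t\le1$. For such $g$,
$$w=e^g,\qquad \varepsilon Lg=tf[u],\qquad w|_{\partial\Omega}=\psi^t.$$
Constants in this proof may depend on $\varepsilon$ and $\beta$, but not on $t$.

*Step 1: a bound for $u$.* We have $\langle f[u],u-\varphi\rangle\ge-C(1+\|u\|_\infty)$. For the term $\beta$ this follows from monotonicity. In case (A) the other term is bounded. In case (B), convexity gives $\langle A[u],u-\varphi\rangle\ge\langle A[\varphi],u-\varphi\rangle$.

Let $x_0$ be a minimum point of $u$. For every $y\in\partial\Omega$,
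$$u(x_0)\ge u(y)+Du(y)\cdot(x_0-y)\ge-C-C(u-\varphi)_\nu^+(y).$$
So (7) gives $\|u\|_\infty^n\le C(1+\|u\|_\infty)$. Since $n\ge2$, $u$ is bounded, and (4) applies with a fixed $R$.

*Step 2: a lower bound for $w$.* We use a weak form of a trick from [CW]. By (4), $\operatorname{div}(UDw)\le C_1$, with $C_1>0$. Let $\underline w=c_1e^{C_1u}$, with $c_1>0$ so small that $\underline w<w$ on $\partial\Omega$. Then
$$\operatorname{div}(UD\underline w)=U^{ij}\underline w_{ij}\ge nC_1\underline w/w,$$
which exceeds $C_1$ where $\underline w>w$. Testing with $(\underline w-w)^+$ gives $w\ge\underline w\ge c$.

Thus $\det D^2u\le C$, and comparison gives $u\ge\varphi+C\rho$. Together with $(u-\varphi)_\nu\ge-C$ from the proof of Lemma 6, this bounds $Du$ on $\partial\Omega$, hence in $\Omega$.

*Step 3: an upper bound for $w$.* This step adapts the Legendre transform computation of [LZ]. Let $u^*(y)=\max_{x\in\overline\Omega}(x\cdot y-u(x))$. For any $C^1$ function $\Phi$,
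$$L(\Phi(Du))=\operatorname{div}D\Phi(Du).\tag{9}$$
In particular $L(u^*(Du))=n$. Put $H=\varepsilon^{-1}(\Gamma_R+Cu^*)$ with $C$ large. By (4),
$$L\big(g+H(Du)\big)\ge0\ge L\big(g-H(Du)\big).\tag{10}$$
The function $H$ is uniformly bounded and Lipschitz on a ball containing $Du(\overline\Omega)$. The weak maximum principle gives $|g|\le C$.

*Step 4: a Hölder bound.* Now (T2) applies. As in [FM], consider $k(s)=\mathcal D(x,x+se)$. Since $sk'-k=\mathcal D(x+se,x)$,
$$(1+1/\theta)k\le sk'\le Nk,\qquad N=1+\theta\ge2.$$
So $k/s^N$ is nonincreasing and $k/s^{1+1/\theta}$ is nondecreasing. If $x',x,y,y'$ lie in this order on a chord with endpoints $x',y'\in\partial\Omega$, then
$$\frac{\mathcal D(x,y)}{|x-y|^N}\ge\frac{\mathcal D(x,y')}{|x-y'|^N}\ge\frac{\mathcal D(y',x)}{\theta|x-y'|^N}\ge\frac{\mathcal D(y',x')}{\theta|x'-y'|^N}\ge c_2>0.\tag{11}$$
Fix $x_0\in\Omega$ and let $d=\operatorname{dist}(x_0,\partial\Omega)$. The second monotonicity gives $\mathcal D(x_0,x)\le Cd(|x-x_0|/d)^{1+1/\theta}$ in $B_d(x_0)$. By convexity,
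$$|Du(x)-Du(x_0)|\le C(|x-x_0|/d)^{1/\theta}\quad\text{in }B_{d/2}(x_0).\tag{12}$$

Let $S_h$ be the section of $u^*$ of height $h$ at $Du(x_0)$. Then $Du(x)\in S_h$ exactly when $\mathcal D(x,x_0)<h$. Let $h=c_2r^N\le h_0:=c_2(d/2)^N$. By (11), the connected set $S_h$ misses $Du(\partial B_r(x_0))$. Hence, using (12),
$$S_h\subset Du(B_r(x_0)),\qquad \operatorname{diam}S_h\le C(h/h_0)^{1/(N\theta)}.$$

Put $\hat g=g\circ(Du)^{-1}$ and $\omega(h)=\operatorname{osc}_{S_h}\hat g$. Let $z\in C^2(S_h)\cap C(\overline{S_h})$ solve
$$\operatorname{tr}((D^2u^*)^{-1}D^2z)=0\ \text{ in }S_h,\qquad z=\hat g\ \text{ on }\partial S_h.$$
By (9), $L(z(Du))=0$. So (10) and the maximum principle give $|\hat g-z|\le\operatorname{osc}_{S_h}H$. By (T3),
$$\omega(\tau h)\le\vartheta\,\omega(h)+C(h/h_0)^{1/(N\theta)}.$$
Iteration gives $\omega(h)\le C(h/h_0)^\gamma$ for some $\gamma>0$. Since $\mathcal D(x,x_0)\le C|x-x_0|$ and $g$ is bounded,
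$$|g(x)-g(x_0)|\le C(|x-x_0|/d^N)^\gamma\qquad(x\in\Omega).\tag{13}$$

In $\Omega\setminus\overline{\Omega_0}$ we have $|\operatorname{div}(UDw)|\le C$ and $\operatorname{tr}U\ge c$. The barriers $\psi^t\pm C\rho$ give $|w-\psi^t|\le C|\rho|$ there, and therefore in all of $\Omega$. Use (13) when $|x-x_0|\le d^{2N}$, and this boundary estimate otherwise. We obtain $\|g\|_{C^{\gamma'}(\overline\Omega)}\le C$ for some $\gamma'>0$.

Now (T1) bounds $u$ in $C^{2,\gamma'}$, and the linear estimate bounds $g$ in $W^{1,4n}$. This proves existence.

*Regularity.* The map $Du$ is bi-Lipschitz. If $\Gamma_R\in W^{2,s}_{\rm loc}$, then (4) shows that $A[u]\in L^s$. The $W^{2,s}$ solution of the linear Dirichlet problem for $w$ [GT, Theorem 9.15] is also a weak solution, so it equals $w$. Standard linear estimates for the differentiated equation $\det D^2u=1/w$ then give $u\in W^{4,s}$. This argument uses neither (A) nor (B).

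*Uniqueness in case (B)* (compare [L1]). Let $u_1,u_2$ be solutions and $Q=(D^2u_1)^{-1}D^2u_2$. Adding (6) for the pairs $(u_1,u_2)$ and $(u_2,u_1)$ gives
$$\langle f[u_1]-f[u_2],u_1-u_2\rangle+\varepsilon\int_\Omega\operatorname{tr}(Q+Q^{-1}-2I)+\varepsilon\int_{\partial\Omega}\psi(U_1^{\nu\nu}-U_2^{\nu\nu})(u_1-u_2)_\nu=0 .$$
All three terms are nonnegative, the last because $U^{\nu\nu}$ increases with $u_\nu$. Hence $Q=I$, and $u_1=u_2$. ∎

## 4. Recovering the constraint from the penalty

For a convex function $u$ on $\overline\Omega$ with $u|_{\partial\Omega}=\varphi$, write
$$e=u-\mu,\qquad P=\int_{\Omega\setminus\Omega_0}e^2.$$
The function $\max\varphi-u$ is nonnegative and concave, so
$$\max\varphi-u(x)\ge\frac{\operatorname{dist}(x,\partial\Omega)}{\operatorname{diam}\Omega}\,(\max\varphi-\min u).\tag{14}$$
Consequently
$$\|u\|_\infty\le C(1+P^{1/2}).\tag{15}$$

Let $\ell_y$ be the affine function tangent to $\varphi$ at $y$, and put $\underline\varphi=\max_{y\in\partial\Omega_0}\ell_y$. Define
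$$t=\max_{\partial\Omega_0}e^+,\qquad \tilde u=\max\{u-t,\underline\varphi\}.$$
Since $\mu\le\varphi$, we have $\tilde u=\varphi$ on $\partial\Omega_0$. The function equal to $\tilde u$ in $\Omega_0$ and to $\varphi$ outside is supported by $\ell_y$ at each $y\in\partial\Omega_0$. It is therefore convex on every line, and belongs to $\mathcal S$. Hence
$$J(\tilde u)\ge m.\tag{16}$$

**Lemma 8.** *If $\|u\|_\infty\le K$, then, with $C=C_K$:*

1. $\int_{\partial\Omega_0}|e|\le CP^{1/3}$;
2. $t\le CP^{2/(n+5)}$;
3. $\sup_{\Omega_0}(\underline\varphi-u)\le C(\sigma+P^{1/(n+4)})$;
4. *if $D^2\varphi>0$ on $\partial\Omega_0$, then* $\int_{\Omega_0}(\underline\varphi-u)^+\le C(\sigma+P^{1/5})$.

*Proof.* Note that $P\le C$ and that $e$ is uniformly Lipschitz near $\overline{\Omega_0}$. Below, $r>0$ is at most a small fixed constant. If $P=0$, let $r\to0$ in place of the stated choice.

(1) For $y\in\partial\Omega_0$,
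$$|e(y)|\le Cr+r^{-1}\int_0^r|e(y+\tau\nu)|\,d\tau.$$
Integrating in $y$ gives the bound $Cr+Cr^{-1/2}P^{1/2}$. Take $r=cP^{1/3}$.

(2) Suppose $e(y)=t>0$ with $y\in\partial\Omega_0$. By convexity of $u$, there is a bounded vector $p$ such that
$$e(x)\ge t+p\cdot(x-y)-C|x-y|^2.$$
So $e\ge t/2$ at all points $y+x'+\tau\nu(y)$ with
$$x'\perp\nu(y),\quad p\cdot x'\ge0,\quad |x'|<c\sqrt t,\quad 0<\tau<ct.$$
These points lie in $\Omega\setminus\Omega_0$ and fill a volume at least $ct^{(n+1)/2}$. Thus $P\ge ct^{(n+5)/2}$.

(3) Fix $x\in\Omega_0$ and $y\in\partial\Omega_0$. For $z\in B_r(y)$ with $(z-y)\cdot\nu(y)>0$, put $z'=z+r(z-x)$. Both $z$ and $z'$ lie in $\Omega\setminus\Omega_0$. Convexity gives
$$u(x)\ge u(z)-\frac{u(z')-u(z)}r\ge\ell_y(x)-C(\sigma+r)-\frac Cr\big(|e(z)|+|e(z')|\big).$$
Averaging over the half ball,
$$\ell_y(x)-u(x)\le C(\sigma+r+r^{-1-n/2}P^{1/2}).$$
Take $r=cP^{1/(n+4)}$.

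(4) On $\partial\Omega_0$ let $\xi=(D^2\varphi)^{-1}\nu$, a $C^1$ field with $\xi\cdot\nu>0$. Given $x\in\Omega_0$, choose $y\in\partial\Omega_0$ maximizing $\ell_y(x)$. The first-order condition says that $D^2\varphi(y)(x-y)$ is parallel to $\nu(y)$. Since $(x-y)\cdot\nu(y)<0$, we get $x=y-s\xi(y)$ with $0<s\le C$.

The function $k(\tau)=(u-\ell_y)(y+\tau\xi(y))$ is convex. For $0<\tau<r$,
$$(\underline\varphi-u)(x)=-k(-s)\le-k(\tau)+(s+\tau)\frac{k(\tau+r)-k(\tau)}r .$$
The function $\mu-\ell_y$ and its gradient are $O(\sigma+r)$ within distance $Cr$ of $y$. Averaging in $\tau$ therefore gives
$$(\underline\varphi-u)^+(x)\le G(y):=C(\sigma+r)+\frac C{r^2}\int_0^{2r}|e(y+\tau\xi(y))|\,d\tau .$$
The map $(y,s)\mapsto y-s\xi(y)$ has bounded Jacobian on $\partial\Omega_0\times[0,C]$. For small $\tau>0$, the map $(y,\tau)\mapsto y+\tau\xi(y)$ is a bi-Lipschitz parametrization of an exterior collar of $\Omega_0$. By the area formula and Cauchy–Schwarz,
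$$\int_{\Omega_0}(\underline\varphi-u)^+\le C\int_{\partial\Omega_0}G\le C(\sigma+r+r^{-3/2}P^{1/2}).$$
Take $r=cP^{1/5}$. ∎

Put $b=a/(1+a)$. Thus $b=\min\{\frac15,\frac2{n+5}\}$ if $D^2\varphi>0$ on $\partial\Omega_0$, and $b=\frac1{n+4}$ otherwise.

Under (H), apply (5) to $u-t\le\tilde u$, noting that $\tilde u-(u-t)\le t+(\underline\varphi-u)^+$ and $|J(u-t)-J(u)|\le Ct$. With (16) and Lemma 8, this gives
$$J(u)\ge m-C_K(\sigma+P^b).\tag{17}$$

## 5. Proof of Theorem 1

**(a)** By (15), choose $K_0$ such that $P\le1$ implies $\|u\|_\infty\le K_0$. Apply Proposition 7(A) with $\kappa=1$ on $[0,K_0]$, $\kappa=0$ on $[K_0+1,\infty)$, and $\beta=\delta^{-1}(z-\mu)\chi_{\Omega\setminus\Omega_0}$. Inequality (7) with $v=\mu$ gives
$$P/\delta\le C+\kappa(\|u\|_\infty)\,|\langle A[u],u-\mu\rangle|\le C',$$
with $C'$ independent of the parameters. For $\delta\le1/C'$ we get $P\le1$. Hence $\kappa(\|u\|_\infty)=1$, and $u$ solves (1). The regularity of every solution was shown in the proof of Proposition 7.

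**(b)** The set $\mathcal S$ is compact in $C(\overline\Omega)$. Also $J$ is continuous under locally uniform convergence of convex functions on $\Omega$, since gradients then converge boundedly a.e. in $\Omega_0$. So a minimizer $v$ exists.

The function $v_\sigma=v+\sigma(e^\rho-1)$ is convex, equals $\mu$ outside $\Omega_0$, and satisfies $J(v_\sigma)\le m+C\sigma$. With $F_z,F_p$ evaluated along $u$, let
$$B=J(v_\sigma)-J(u)-\int_{\Omega_0}\big(F_z(v_\sigma-u)+F_p\cdot D(v_\sigma-u)\big)\ge0 .$$
Inequality (7) with competitor $v_\sigma$ gives
$$J(u)-J(v_\sigma)+B+P/\delta\le C\varepsilon+\int_{\partial\Omega_0}(u-\mu)\,F_p\cdot\nu .$$
By Lemma 8(1),
$$J(u)-m+B+P/\delta\le C(\varepsilon+\sigma+P^b).\tag{18}$$
Together with (17), this yields $P/\delta\le C(\varepsilon+\sigma+P^b)$. So either $P^b\le\varepsilon+\sigma$, or $P^{1-b}\le2C\delta$. Since $b/(1-b)=a$, in both cases $P^b\le CE$. Returning to (17) and (18),
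$$|J(u)-m|+B+P/\delta+P^b\le CE.\tag{19}$$

Now take a bounded sequence of solutions $u_k$ with $E_k\to0$. A subsequence converges locally uniformly, and by (19) its limit belongs to $\mathcal M$. Fix $o\in\Omega$, and for $y\in\partial\Omega$ put $y_s=y+s(o-y)$. For $0\le s\le\tau\le\frac12$, convexity gives
$$u_k(y_\tau)-C\tau\le u_k(y_s)\le\max\{\varphi(y),u_k(y_\tau)\}.$$
Letting $k\to\infty$ and then $\tau\to0$ shows that the convergence is uniform on $\overline\Omega$.

**(c)** The hypothesis gives $B\ge c\int_{\Omega_0}|Du-Dv_\sigma|^{\bar q}$. Gradients are bounded on $\Omega_0$, so (19) yields $\int_{\Omega_0}|Du-Dv|^s\le C_sE$ for all $s\ge\bar q$. Also
$$\int_{\partial\Omega_0}|u-v|\le C(\sigma+P^{1/3})\le CE.$$
Morrey's inequality gives the uniform estimate.

**(d)** By (14), if $\|u\|_\infty$ exceeds a fixed constant, then $u\le\mu$ on $\overline{\Omega_0}$. In that case (7), the hypothesis and (15) give
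$$P/\delta\le C+\langle A[u],(\mu-u)^+\rangle\le C(1+\|u\|_\infty)^2\le C(1+P).$$
So $P\le1$ for small $\delta$. Enlarge $K_0$ and decrease $\delta_0$ if necessary. ∎

## 6. Proof of Theorem 2

In (i)–(iii), all solutions are uniformly bounded by Theorem 1(d).

**(i)** Let $\Omega_0=B_2$ and $\Omega=B_3$. Let $\varphi$ be smooth and convex, zero on $B_1$, with $D^2\varphi>0$ for $|x|>1$. Take $F=\frac12|p-D\varphi(x)|^2$. Then $v=\varphi$, $m=0$, and $J(u)=Y^2/2$, where $Y=\|Du-D\varphi\|_{L^2(B_2)}$.

By (6), (8), Lemma 8(1) and (19),
$$\varepsilon\int_\Omega u^{ij}\varphi_{ij}\le C\varepsilon+C\int_{\partial\Omega_0}|u-\varphi|\le C\varepsilon .$$
Choose $\zeta\in C_c^\infty(B_2)$ equal to $|x|^2/2$ on $B_{3/2}$. For large $C$ we have $D^2\zeta+CD^2\varphi\ge\chi_{B_1}I$. Testing the equation with $\zeta$ gives
$$\varepsilon\int_\Omega u^{ij}\zeta_{ij}=\int_{B_2}(Du-D\varphi)\cdot D\zeta\le CY.$$
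Therefore
$$\varepsilon\int_{B_1}\operatorname{tr}\big((D^2u)^{-1}\big)\le C(Y+\varepsilon).$$
Integrating $\Delta u\ge0$ against a cutoff supported in $B_1$ gives $\int_{B_{1/2}}\Delta u\le CY$. Since $\Delta u\cdot\operatorname{tr}((D^2u)^{-1})\ge n^2$, Cauchy–Schwarz yields $c\varepsilon\le Y(Y+\varepsilon)$. Hence $Y^2\ge c'\varepsilon$.

**(ii)** Take $F=z$ and any uniformly convex $\varphi$. By (7),
$$J(u)\le J(v_\sigma)+C\varepsilon=m-\sigma\int_{\Omega_0}(1-e^\rho)+C\varepsilon.$$

**(iii)** Let $\Omega_0=B_1$, $\Omega=B_2$ and $F=\pm z$. Let $V$ be convex and equal to $\varphi$ near $\partial\Omega$. From (7) and $(u-\varphi)(u-V)\ge-\frac14(V-\varphi)^2$,
$$J(u)\le J(V)+\frac1{4\delta}\int_{\Omega\setminus\Omega_0}(V-\varphi)^2+C\varepsilon,\tag{20}$$
with $C$ independent of $V$.

*For $n\le5$*, take $F=z$ and $\varphi=|x|^2/2$. Let $V_r=(1+r)|x|-(1+r)^2/2$ in $B_{1+r}$, and $V_r=\varphi$ elsewhere. Then $V_0$ is the smallest element of $\mathcal S$, hence the minimizer. We have $J(V_r)\le m-cr$, and the integral in (20) is at most $Cr^5$. Take $r$ to be a small multiple of $\delta^{1/4}$.

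*For $n\ge5$*, let $y_0,\dots,y_n\in\partial B_1$ be the vertices of a nondegenerate simplex $\Sigma$. Take $F=-z$ and
$$\varphi=M(|x|^2-1)+\prod_{i=0}^n|x-y_i|^2,$$
with $M$ so large that $D^2\varphi>0$ on $\overline{B_2}$. A minimizer $v$ vanishes at the $y_i$, so $v\le0$ on $\Sigma$. For small $r>0$, the function $V=\max\{v,r\}$ therefore satisfies $J(V)\le m-r|\Sigma|$.

Outside $B_1$ we have $0\le V-\varphi\le r$. There, $V\ne\varphi$ only where $|x|-1\le Cr$ and $\min_i|x-y_i|\le C\sqrt r$. So the integral in (20) is at most $Cr^{(n+5)/2}$. Take $r$ to be a small multiple of $\delta^{2/(n+3)}$.

**(iv)** Let $\Omega_0=B_1$, $\Omega=B_3$ and $\varphi=0$. Fix the parameters, and let $u^\lambda$ solve (1) for the Lagrangian $\lambda z$, using Proposition 7(B).

We claim that $\|u^\lambda\|_\infty\to\infty$ as $\lambda\to\infty$. Otherwise, along a sequence, $u^\lambda\ge V+1$ on $B_1$ for a fixed $V=M(|x|^2-9)$. Then (7) gives $\lambda|B_1|\le C$, a contradiction. Also, by convexity and (14),
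$$-u^\lambda(x)-x\cdot Du^\lambda(x)\ge-u^\lambda(2x)\ge\tfrac16\|u^\lambda\|_\infty\quad\text{on }\overline{B_1}.$$

We can thus choose increasing $\lambda_k$, with solutions $u_k$ for the $k$-th parameters, such that $\|u_k\|_\infty\ge k$ and the ranges $I_k$ of $-u_k-x\cdot Du_k$ on $\overline{B_1}$ satisfy $\min I_{k+1}>\max I_k+1$. Choose a smooth convex $\Phi$ with $\Phi'=\lambda_k/(n-1)$ on $I_k$, and set $F=\Phi(-z-x\cdot p)$. For this $F$,
$$A[u_k]=\big(-\Phi'+\operatorname{div}(\Phi'x)\big)\chi_{B_1}=\lambda_k\chi_{B_1}.$$
So each $u_k$ solves (1) for this single Lagrangian. ∎

## 7. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Existence, uniqueness and regularity follow from Proposition 7(B). Write $u=u_\varepsilon$, and let $A^\varepsilon$ be the operator associated with $F^\varepsilon$. By convexity, the $F^\varepsilon$ are locally Lipschitz in $(z,p)$, uniformly in $x$ and $\varepsilon$. By (7), monotonicity of $A^\varepsilon$, and (15),
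$$P/\delta\le C\varepsilon-\langle A^\varepsilon[\varphi],u-\varphi\rangle\le C(1+P^{1/2}).$$
So $\|u\|_\infty\le C$. Now use (7) with $v\in\mathcal M$. There is no boundary term on $\partial\Omega_0$, so convexity and (3) give
$$J(u)-m+P/\delta\le C\varepsilon.\tag{21}$$

By Lemma 8(2) and (3), $\|\tilde u-u\|_{L^\infty(\Omega_0)}\le CP^{1/(n+4)}$. Both functions are convex and uniformly Lipschitz near $\overline{\Omega_0}$, so their Laplacians have bounded mass there. Mollifying and integrating by parts,
$$\int_{\Omega_0}|D\tilde u-Du|^2\le C\|\tilde u-u\|_{L^\infty(\Omega_0)}.$$
With $Z=P^{1/(2n+8)}$, inequality (16) now gives $J(u)\ge m-CZ$. By (21),
$$Z^{2n+8}\le C\varepsilon^{2n+7}(\varepsilon+Z).$$
Hence $Z\le C\varepsilon$ and $|J(u)-m|\le C\varepsilon$. Uniform convergence follows as in Theorem 1(b). ∎

### Proof of Theorem 4

We first find a Lipschitz minimizer by the standard device of discarding unprofitable products. Choose $R$ such that $\Gamma(p)-r|p|>\Gamma(0)$ for $|p|>R$.

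Given a convex $v_0\ge0$ on $X$, consider the affine functions $p\cdot x+\alpha$ that lie below $v_0$ on $X$, are nonnegative somewhere on $\overline X$, and satisfy $\Gamma(p)+\alpha\le\Gamma(0)$. This family is compact, contains $0$, and has $|p|\le R$. Its maximum $v_1$ is convex and $R$-Lipschitz on $\mathbb R^n$, with
$$0\le v_1(x)\le R|x|+\Gamma(0)-\min\Gamma.\tag{22}$$

Write $j(v)=\Gamma(Dv)-x\cdot Dv+v$. Then $j(v_1)\le\Gamma(0)$ a.e. Where $j(v_0)\le\Gamma(0)$, the tangent plane of $v_0$ belongs to the family, so $j(v_1)=j(v_0)$ a.e. on that set. Hence $I(v_1)\le I(v_0)$. By compactness, $I$ has an $R$-Lipschitz convex minimizer $v$ on $\mathbb R^n$ satisfying (22).

Fix $K>2rR+\Gamma(0)-\min\Gamma$. Then
$$V=\max\Big\{v,\ K\frac{|x|^2-r^2}{3r^2}\Big\}$$
is convex and nonnegative, equals $v$ on $B_r$, is smooth near $\partial B_{2r}$, and equals $K$ on $\partial B_{2r}$.

Proposition 7(B), with $\Omega_0=B_r$ and $\Omega=B_{2r}$, gives the unique solution $u=u_\varepsilon$. Let $I_\varepsilon$ be the functional on $B_r$ with density $\eta_\varepsilon$. Since $V\ge0$, (7) and convexity give
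$$I_\varepsilon(u)-I_\varepsilon(v)+\varepsilon^{-n-1}\int_\Omega(u^-)^2\le C\varepsilon.\tag{23}$$

Put $t=t_\varepsilon$. If $t>0$, shrink $\Omega$ about a minimum point of $u$ by the factor $t/(2(t+K))$. Since $u\le K$, we have $u\le-t/2$ on the resulting set. Thus
$$\int_\Omega(u^-)^2\ge c\,t^{n+2}(t+K)^{-n}.$$
Because $I_\varepsilon(u)\ge-C(1+t)$, (23) gives $t\le C$. Hence $u$ and $Du$ are uniformly bounded on $B_r$, and we may replace $I_\varepsilon$ by $I$ in (23).

The function $u+t$ is admissible, so $I(u)\ge I(v)-t\int_X\eta$. It follows that
$$t^{n+2}\le C\varepsilon^{n+1}(\varepsilon+t).$$
Hence $t\le C\varepsilon$, and (23) gives $I(u+t)-I(v)\le C\varepsilon$. The convergence statement follows by compactness and dominated convergence.

For quadratic cost, let $v$ be any minimizer. Comparing $v$ with the admissible midpoint $(u+t+v)/2$ gives
$$\tfrac14\int_X|Du-Dv|^2\eta\le I(u+t)-I(v)\le C\varepsilon.\qquad∎$$
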